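\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{Random subproducts and universally measurable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}

\begin{document}

\begin{abstract}
A short proof is given of Rosendal's theorem that a universally measurable subgroup of a Polish group is open or has perfect index. From a non-open subgroup, one constructs directly a random infinite product that falls in each coset with probability zero. The same construction yields a short proof that universally measurable homomorphisms between Polish groups are continuous.
\end{abstract}

\maketitle

This note concerns two theorems of C. Rosendal, both prompted by J.P.R. Christensen's question of whether universal measurability forces a homomorphism of Polish groups to be continuous. A subset of a Polish space is called {\em universally measurable} if it lies in the completion of every Borel probability measure on the space, and a map is called so if the preimage of each open set is. A subgroup $F$ of a Polish group $G$ has {\em perfect index} if some non-empty perfect subset of $G$ meets each left coset of $F$ at most once. We write $S_\infty$ for the permutation group of $\N$ with the topology of pointwise convergence.

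In \cite{index}, Rosendal showed that a universally measurable subgroup that is not of perfect index is open. His argument first applies a version of a theorem of Christensen \cite{christensen} to cover an identity neighbourhood by finitely many conjugates of the subgroup. A covering argument then shows that the index is countable. Finally, the Baire category theorem and lemmas of Neumann and Poincar\'e reduce the problem to a normal subgroup of finite index, to which Christensen's theorem is applied again. Later, Rosendal \cite{pi} answered Christensen's question in full by combining the same theorem of Christensen with an analysis of a closed subgroup of the range that measures discontinuity. See \cite{aspects} for a recent account and \cite{banakh} for an extension beyond Polish groups.

We shall reprove both results without Christensen's theorem and without the reductions that follow it. Only the proofs are new.

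\begin{thm}[Rosendal \cite{index}]\label{main}
A universally measurable subgroup $F$ of a Polish group $G$ is either open or of perfect index. Hence all universally measurable homomorphisms from $G$ to $S_\infty$ are continuous.
\end{thm}

\begin{thm}[Rosendal \cite{pi}]\label{main2}
Every universally measurable homomorphism $\pi\colon G\to H$ between Polish groups is continuous.
\end{thm}

Theorem \ref{main2} includes the other main result of \cite{index}, in which $H$ is locally compact and second countable.

Our tool is an infinite product $g_0^{x(0)}g_1^{x(1)}\cdots$ with random exponents $x(n)\in\{0,1\}$. This product and Lemma \ref{flip} below come from Christensen's method, as presented in \cite{survey}. The simplification lies in the choice of the $g_n$. In that method, $g_n$ must avoid $2^n$ conjugates of a given set at once, which is impossible if these cover an identity neighbourhood. For Theorem \ref{main}, we let $g_n$ avoid just one conjugate of $F$, which is always possible when $F$ is not open. That this suffices is seen by looking at the first factor outside a subgroup, as in the random subproduct lemma of computational group theory \cite{bls,cf}.

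Let $\lambda$ be the completed coin-tossing measure on $2^\N$. For a finite binary string $s$, let $|s|$ be its length and $N_s\subseteq 2^\N$ the cylinder of its extensions. As in \cite{index}, we pass from null cosets to a perfect set by means of the following classical fact, a short proof of which is included at the end.

\begin{thm}[J. Mycielski \cite{mycielski}]\label{myc}
For every $\lambda\times\lambda$-null set $R\subseteq 2^\N\times 2^\N$, there is a Cantor set $C\subseteq 2^\N$ such that $(x,y)\notin R$ whenever $x,y\in C$ are distinct.
\end{thm}

Fix a complete compatible metric $d$ on the Polish group $G$. Given a sequence $(g_n)$ in $G$ and a string $t\in 2^n$, put
$$
a_t=g_0^{t(0)}g_1^{t(1)}\cdots g_{n-1}^{t(n-1)},\qquad a_\emptyset=1.
$$
Call the sequence {\em rapid} if $d(a_t,a_tg_n)<2^{-n}$ for all $n$ and all $t\in 2^n$. Once $g_0,\ldots,g_{n-1}$ are chosen, this only requires $g_n$ to lie in a certain neighbourhood of $1$. For a rapid sequence, the limit
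$$
\phi(x)=\lim_n a_{x|n}
$$
exists uniformly in $x\in 2^\N$ and so defines a continuous map $\phi\colon 2^\N\to G$. Note that the preimage of a universally measurable set under a continuous map is universally measurable, as one sees by pushing measures forward.

\begin{lemme}\label{flip}
Let $(g_n)$ be rapid and let $B\subseteq G$ be a universally measurable set with $\lambda(\phi\inv(B))>0$. Then there is a string $s$ such that, for every $n\geqslant |s|$, some $t\in 2^n$ extending $s$ satisfies
$$
a_tg_na_t\inv\in BB\inv.
$$
\end{lemme}

\begin{proof}
Cover $A=\phi\inv(B)$ by disjoint cylinders of total measure less than $2\lambda(A)$. One of them satisfies $\lambda(A\cap N_s)>\frac12\lambda(N_s)$. For $n\geqslant|s|$, switching the $n$th bit is a measure preserving involution of $N_s$, so it cannot move $A\cap N_s$ off itself. Thus there are $x,y\in A\cap N_s$ that differ only in that $x(n)=0$ and $y(n)=1$. With $t=x|n$, we have $a_{y|m}a_{x|m}\inv=a_tg_na_t\inv$ for all $m>n$, and in the limit
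$a_tg_na_t\inv=\phi(y)\phi(x)\inv\in BB\inv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An open subgroup has countable index, so the two alternatives exclude each other. Assume that $F$ is not open. Then every conjugate of $F$ has empty interior. List all finite binary strings as $s_0,s_1,\ldots$ in order of length. Since $|s_n|\leqslant n$, the product $a_{s_n}$ involves only $g_0,\ldots,g_{n-1}$, and we may recursively choose a rapid sequence with
\begin{equation}\label{avoid}
g_n\notin a_{s_n}\inv Fa_{s_n}\quad\text{for all }n.
\end{equation}

We claim that $\phi\inv(Fc)$ is null for every $c\in G$. If not, let $s$ be given by Lemma \ref{flip} for $B=Fc$, noting that $BB\inv=F$, and put $K=a_s\inv Fa_s$. By (\ref{avoid}), there is an $n\geqslant|s|$ with $g_n\notin K$. Take the least one. If $t\in 2^n$ extends $s$, then $a_t=a_sk$, where $k$ is a product of terms $g_i$ with $|s|\leqslant i<n$ and therefore lies in $K$. So
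$$
g_n\notin K=k\inv Kk=a_t\inv Fa_t.
$$
That is, $a_tg_na_t\inv\notin F$ for every such $t$, contrary to the choice of $s$.

The relation
$$
R=\{(x,y)\in 2^\N\times 2^\N : \phi(x)\phi(y)\inv\in F\}
$$
is a continuous preimage of $F$ and hence is measurable. Its sections $\phi\inv(F\phi(y))$ are null by the claim, so $R$ is null by Fubini's theorem. Let $C$ be given by Theorem \ref{myc}. Then the cosets $\phi(x)\inv F$, $x\in C$, are pairwise distinct. In particular, the continuous map $x\mapsto\phi(x)\inv$ is injective on $C$, and the image of $C$ is a Cantor set witnessing that $F$ has perfect index.

Lastly, the pointwise stabilisers of finite sets are open subgroups of countable index that form a neighbourhood basis at $1\in S_\infty$. Their preimages under a universally measurable homomorphism $G\to S_\infty$ are universally measurable subgroups of countable index, and so are open. The homomorphism is therefore continuous.
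\end{proof}

Observe that the claim by itself shows that countably many cosets of $F$ cannot cover $G$. So neither Fubini's nor Mycielski's theorem is needed for the statement about $S_\infty$, or to see that universally measurable subgroups of countable index are open.

\medskip

We turn to Theorem \ref{main2}. As in \cite{pi}, the starting point is the closed graph theorem: a homomorphism between Polish groups whose graph is closed is continuous \cite[Theorems 9.10 and 14.12]{kechris}. This time we keep the conjugates under control by choosing all $\pi(g_n)$ close to a single element $h$ and using that $h$ commutes with itself.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the graph of $\pi$ is not closed. Its closure is a subgroup of $G\times H$ properly containing the graph, and therefore contains a point $(1,h)$ with $h\neq1$. Choose open sets $O\ni h$ and $V\ni 1$ in $H$ with $O\cap VV\inv=\emptyset$. We construct a rapid sequence such that, for all $n$, both $h$ and $\pi(g_n)$ belong to the open set
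$$
O_n=\bigcap_{t\in 2^n}\pi(a_t)\inv O\,\pi(a_t).
$$
To begin with, $h\in O=O_0$. Suppose that $g_0,\ldots,g_{n-1}$ are chosen and that $h\in O_n$. Then
$$
W=\{w\in O_n : whw\inv\in O_n\}
$$
is an open set containing $h$. Since $(1,h)$ is in the closure of the graph, we can pick $g_n$ as close to $1$ as we wish with $\pi(g_n)\in W$. Then $\pi(g_n)\in O_n$ and
$$
h\in O_n\cap\pi(g_n)\inv O_n\pi(g_n)=O_{n+1},
$$
so the construction continues.

Countably many right translates of $V$ cover $H$, so there is a $c\in H$ for which $B=\pi\inv(Vc)$ satisfies $\lambda(\phi\inv(B))>0$. Lemma \ref{flip} now gives $n$ and $t\in 2^n$ with $\pi(a_tg_na_t\inv)\in VV\inv$. But this element lies in $O$, because $\pi(g_n)\in O_n$, which is a contradiction.
\end{proof}

For completeness, we close with a proof of Mycielski's theorem. It is a routine application of the Borel--Cantelli lemma, for which no originality is claimed.

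\begin{proof}[Proof of Theorem \ref{myc}]
Write $\mu=\lambda\times\lambda$. We may assume that $R$ contains the diagonal. Since $R$ is null, there are clopen sets $Q_n$ with $\sum_n\mu(Q_n)<\infty$ such that each point of $R$ lies in infinitely many of them. After inserting empty terms, we may assume that membership in $Q_n$ depends only on the first $n$ bits of the two coordinates. Choose integers $0\leqslant k_0\leqslant k_1\leqslant\ldots$ tending to infinity so slowly that $\sum_n4^{k_n}\mu(Q_n)<\infty$. Take independent fair bits $\xi(i,u)$, for $i\in\N$ and $u\in 2^{k_i}$, and define a random continuous map $f\colon 2^\N\to 2^\N$ by $f(x)(i)=\xi(i,x|k_i)$.

Let $j\leqslant n$. If $x|k_j\neq y|k_j$, the bits $f(x)(i)$ and $f(y)(i)$ for $j\leqslant i<n$ are independent and fair, so $(f(x),f(y))\in Q_n$ with probability at most $4^j\mu(Q_n)$. Only $x|k_n$ and $y|k_n$ matter here, so the probability that this happens for some such pair $(x,y)$ is at most $4^{j+k_n}\mu(Q_n)$. By the Borel--Cantelli lemma, applied for each $j$, there is a choice of $f$ such that $(f(x),f(y))$ lies in only finitely many $Q_n$, and hence outside $R$, whenever $x\neq y$. This $f$ is injective, and its image is the required Cantor set.
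\end{proof}

\begin{thebibliography}{99}

\bibitem{bls} L. Babai, E. M. Luks and \'A. Seress, {\em Fast management of permutation groups I}, SIAM J. Comput. 26 (1997), 1310--1342.

\bibitem{banakh} T. Banakh, {\em Automatic continuity of measurable homomorphisms on \v Cech-complete topological groups}, arXiv:2206.02481.

\bibitem{christensen} J. P. R. Christensen, {\em Borel structures in groups and semigroups}, Math. Scand. 28 (1971), 124--128.

\bibitem{cf} G. Cooperman and L. Finkelstein, {\em Combinatorial tools for computational group theory}, in: Groups and Computation, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 11, Amer. Math. Soc., 1993.

\bibitem{kechris} A. S. Kechris, {\em Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{mycielski} J. Mycielski, {\em Algebraic independence and measure}, Fund. Math. 61 (1967), 165--169.

\bibitem{survey} C. Rosendal, {\em Automatic continuity of group homomorphisms}, Bull. Symbolic Logic 15 (2009), 184--214.

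\bibitem{index} C. Rosendal, {\em Universally measurable subgroups of countable index}, J. Symbolic Logic 75 (2010), 1081--1086.

\bibitem{pi} C. Rosendal, {\em Continuity of universally measurable homomorphisms}, Forum Math. Pi 7 (2019), e5.

\bibitem{aspects} C. Rosendal and L. C. Suarez, {\em Aspects of automatic continuity}, arXiv:2406.12143.

\end{thebibliography}

\end{document}
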